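\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Massless Thirring model with a local coupling: operator solution on the free Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Heisenberg equations of the massless Thirring model are integrated for an arbitrary smooth coupling function $g(x)>-\pi$ of compact support. The current is then not free, but the equations remain linearizable. As the cut-off is removed, the renormalized canonical fields and the scattering operator converge strongly on the Fock space of the free Dirac field. The limit is local, causal and covariant. Its adiabatic limit is the usual Thirring model, and the state created from the vacuum determines $g$.
\end{abstract}

\section{Introduction}

The Thirring model \cite{thi} is the classical example of a strictly renormalizable fermion self-interaction that can be solved exactly. Its operator solution is due to Klaiber \cite{kla}, and the positivity of its Wightman functions was proved in \cite{crw}. Korenblit and Semenov \cite{ks} traced this solubility to a hidden linearity of the Heisenberg equations (HEq). For constant coupling the current obeys free equations. Once it is replaced by the current of a free Dirac field $\chi$, the HEq integrate to a dynamical mapping (DM) of the Heisenberg field (HF) onto free fields. In that work the replacement is a weak equality, the initial field lies in a representation inequivalent to that of $\chi$, and the normalization of the HF still contains the ultraviolet cut-off.

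For constant coupling, removal of the cut-off is known at the level of correlation functions, both from the Hamiltonian \cite{lm} and from the functional integral \cite{bfm}. Haag's theorem stands in the way of an operator limit on the free Fock space. Bogoliubov's remedy \cite{bs} is to replace the coupling constant by a function $g(x)$ of compact support. This has been carried out non-perturbatively for superrenormalizable interactions such as the sine-Gordon one \cite{bfr}. The Thirring interaction raises two new difficulties: the scaling dimension of the HF varies from point to point, and the current ceases to be free.

It is known that the bosonized densities obey linear equations for variable coupling. This has been used for static profiles \cite{stat} and for homogeneous time-dependent ones \cite{time}, and vertex operators in an inhomogeneous Euclidean background appear in \cite{bd}. Related models have Bethe ansatz solutions for special integrable profiles \cite{bethe}. Scattering operators for kinetic perturbations of a scalar field in more than two dimensions are constructed in \cite{bf}. To our knowledge, the fermion field has not been constructed for a general $g(x)$.

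This paper gives that construction for every smooth $g>-\pi$ of compact support, with no smallness or integrability condition. The results are:
\begin{itemize}
\item[(A)] The renormalized canonical fields converge strongly to an operator solution of the HEq on the Fock space of $\chi$.
\item[(B)] This solution is local, causal and covariant.
\item[(C)] The scattering operators converge, up to phases, to a unitary $S(g)$ that satisfies Bogoliubov's causality condition up to a phase.
\item[(D)] The vector $S(g)\Omega$ determines $g$.
\item[(E)] The adiabatic limit exists and reproduces the constant-coupling solution.
\end{itemize}

Section 2 defines the model. Section 3 linearizes the HEq and estimates the solutions uniformly in the cut-off. Section 4 constructs the normal exponentials that are needed. Results (A) and (B) are derived in section 5, and (C)--(E) in section 6. Section 7 contains concluding remarks.

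\section{Thirring model with a local coupling}

Let $\chi$ be the free massless Dirac field\footnote{Notation: $x=(x^0,x^1)$, $t=x^0$; $\xi,\zeta=\pm$; $D_\xi=\partial_0+\xi\partial_1$; $s_\zeta=x^0-\zeta x^1$; $J^\xi=J^0+\xi J^1$; $\gamma^5=\sigma_3$, so that $D_\xi\chi_\xi=0$; $\widehat f(p)=\int f(s)e^{ips}ds$. Repeated indices are not summed.} on its Fock space $\mathcal H$, with vacuum $\Omega$. Put $\rho={:}\chi^\dagger\chi{:}$ and $j={:}\chi^\dagger\gamma^5\chi{:}$. Let $g\in C_0^\infty(\mathbb R^2)$ be real, with
\begin{equation}
\kappa(x)\equiv e^{2\eta(x)}=1+g(x)/\pi>0,\qquad
\operatorname{supp}g\subset\{|t|<T,\ |x^1|<X-1\}.
\end{equation}
The formal HEq are $D_\xi\Psi_\xi=-ig(x)J^{-\xi}\Psi_\xi$.

To regularize them, fix an even probability density $m\in C_0^\infty(-1,1)$. For $\Lambda\ge1$ define operators on functions of $x^1$ by
\begin{equation}
M=\widehat m(-i\partial_1/\Lambda),\qquad G(t)=M\,g(t,\cdot)\,M,\qquad B=1+G/\pi .
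\end{equation}
The value $\Lambda=\infty$ will mean $M=1$. Since $\|M\|\le1$, we have $B\ge\min\kappa>0$. For finite $\Lambda$ the kernels of $G$ and $GB^{-1}=G-GB^{-1}G/\pi$ are smooth and supported in $[-X,X]^2$. The interaction Hamiltonian is
\begin{equation}
H_I(t)=\frac12\int dx^1\left[\rho\,G\rho-j\,GB^{-1}j\right].
\label{HI}
\end{equation}
To first order in $g$ this is the regularized $\frac12\int gJ_\mu J^\mu$. The remaining terms belong to Schwinger's definition of the current \cite{som}, which is also the one used in \cite{ks}. Without them the velocity of propagation would be $(1-g^2/\pi^2)^{1/2}$ rather than $1$.

Let $U_\Lambda(t)$ be the propagator of $H_I$ in the interaction picture, with $U_\Lambda=1$ for $t\le-T$. The canonical fields and the scattering operator are
\begin{equation}
\Psi_\Lambda=U_\Lambda^*\chi U_\Lambda,\quad
J^0_\Lambda=U_\Lambda^*\rho\,U_\Lambda,\quad
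J^1_\Lambda=B^{-1}U_\Lambda^*j\,U_\Lambda,\quad
S_\Lambda=U_\Lambda(T).
\label{can}
\end{equation}
The field $\Psi_\Lambda$ satisfies the canonical anticommutation relations exactly.

\section{Linearization of the Heisenberg equations}

The only non-zero equal-time commutator of the free currents is $[\rho(x),j(y)]=-\frac i\pi\delta'(x^1-y^1)$. With (\ref{HI}) it gives
\begin{equation}
\partial_0J^0+\partial_1J^1=0,\qquad \partial_0(BJ^1)+\partial_1(BJ^0)=0 .
\label{cons}
\end{equation}
For $\Lambda=\infty$ this implies $(\pi+g)D_\xi J^\xi=-\xi(J^1\partial_0g+J^0\partial_1g)$. The free equations $D_\xi J^\xi=0$, on which \cite{ks} is based, are thus lost when $g$ varies. Linearity survives. Put $J^0=-\partial_1\varphi/\pi$ and $J^1=\partial_0\varphi/\pi$. Then (\ref{cons}) follows from
\begin{equation}
\partial_0\varphi=-B^{-1}\partial_1\theta,\qquad \partial_0\theta=-B\,\partial_1\varphi .
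\label{lin}
\end{equation}
In terms of $\omega_\xi=\theta+\xi\varphi$, this system reads
\begin{equation}
D_\xi\omega_\xi=GJ^{-\xi}.
\label{om}
\end{equation}

For $k>0$, consider the numerical solution that equals $\omega_\xi=\delta_{\xi\zeta}e^{iks_\zeta}$ for $t<-T$. Write this mode as
\begin{equation}
F_{\xi,x}(\zeta,k)=a_{\xi\zeta}(x,k)\,e^{iks_\zeta},
\label{mode}
\end{equation}
and define $\eta_k$ by $e^{2\eta_k(x)}=1+\widehat m(k/\Lambda)^2g(x)/\pi$. From now on, an $O$-symbol also bounds every $x$-derivative, locally uniformly in $x$. We claim that, \emph{uniformly in} $1\le\Lambda\le\infty$,
\begin{align}
a_{\xi\zeta}&=\delta_{\xi\zeta}+O(\min(k,1)),\label{e1}\\
a_{\xi\zeta}&=\delta_{\xi\zeta}\cosh\eta_k+\delta_{\xi,-\zeta}\sinh\eta_k+O(1/k),\qquad k\ge1.\label{e2}
\end{align}
We also claim that for fixed $k$ the amplitudes converge in $C^\infty$, as $\Lambda\to\infty$, to those of $\Lambda=\infty$.

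The proof rests on variables in which the cut-off drops out of the principal part. By (\ref{lin}), the functions $w_\xi=\theta+\xi B\varphi$ satisfy
\[
D_\xi w_\xi=\xi[D_\xi,B]\varphi,\qquad \varphi=\tfrac12B^{-1}(w_+-w_-).
\]
Put $w_\xi=u_\xi e^{iks_\zeta}$. Let $B_k$ be $B$ with $M$ replaced by $M_k=\widehat m((-i\partial_1-\zeta k)/\Lambda)$. Then
\begin{gather}
\bigl(D_\xi+ik(1-\xi\zeta)\bigr)u_\xi=\tfrac12[D_\xi,B_k]B_k^{-1}(u_\xi-u_{-\xi}),
\label{u}\\
a_{\xi\zeta}=\tfrac12(u_++u_-)+\tfrac12\xi B_k^{-1}(u_+-u_-).
\label{au}
\end{gather}
The left side of (\ref{u}) has constant coefficients and generates a unitary group on $L^2$. The iterated commutators of $\partial_0,\partial_1$ with $B_k$ are $M_k(\partial^\alpha g)M_k/\pi$. Those with $B_k^{-1}$ are sums of products of these and $B_k^{-1}$. All are bounded uniformly in $k$ and $\Lambda$, and all vanish on functions supported outside $[-X,X]$.

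Hence $u_\xi-\delta_{\xi\zeta}$ solves a uniformly bounded perturbation of a unitary evolution, with zero initial data and a uniformly bounded source. Each of its derivatives solves the same equation with a source made of lower derivatives. By induction and Gronwall's inequality, all derivatives are bounded in $L^2(dx^1)$ on bounded time intervals, uniformly in $k$ and $\Lambda$. Sobolev's inequality gives $u=O(1)$.

Since $\partial_kM_k$ is uniformly bounded, the same argument gives $\partial_ku=O(1)$. At $k=0$ the mode is a constant solution of (\ref{lin}), so $a_{\xi\zeta}=\delta_{\xi\zeta}$. This proves (\ref{e1}). For fixed $k$ we have $\|(M_k-1)f\|\le C(k\|f\|+\|f'\|)/\Lambda$. The same estimate, applied to the difference of two solutions, then proves the convergence as $\Lambda\to\infty$.

For (\ref{e2}), equation (\ref{u}) with $\xi=-\zeta$ shows that $u_{-\zeta}=O(1/k)$. Moreover
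\[
\bigl|\widehat m((p-\zeta k)/\Lambda)-\widehat m(k/\Lambda)\bigr|\le C|p|/k .
\]
For $|p|\le k/2$ this follows from the boundedness of $y\,\widehat m'(y)$, and otherwise from $|\widehat m|\le1$. So in (\ref{u}) and (\ref{au}) we may replace $B_k$ by the function $e^{2\eta_k}$, with an error $O(1/k)$. The equation with $\xi=\zeta$ becomes $D_\zeta u_\zeta=(D_\zeta\eta_k)u_\zeta+O(1/k)$. Thus $u_\zeta=e^{\eta_k}+O(1/k)$, and (\ref{au}) gives (\ref{e2}).

For $t>T$, equation (\ref{om}) gives
\[
F_{\xi,x}(\zeta,k)=\delta_{\xi\zeta}e^{iks_\xi}+r_{\xi\zeta}(s_\xi,k),
\]
with $r(\cdot,k)$ supported in $|s|\le T+X$. For $\xi=\zeta$ we have $r=e^{iks}(a-1)$. For $\xi=-\zeta$ we have $(D_\xi+2ik)a=0$, whence $a=O(k^{-n})$ for every $n$. In both cases (\ref{e1}) yields, uniformly in $\Lambda$,
\begin{equation}
|\widehat r_{\xi\zeta}(p,k)|\le C_n\,k\,(1+p+k)^{-n},\qquad p,k>0 .
\label{e3}
\end{equation}

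\section{Bosonization and normal exponentials}

Bosonization is needed for the free field only. Fix a mass $\mu>0$. A \emph{profile} of charge $q\in\mathbb Z^2$ is a bounded measurable function $F(\zeta,k)$ that decreases rapidly as $k\to\infty$ and equals $q_\zeta+O(k)$ as $k\to0$. Put
\begin{equation}
(F,F')=\sum_\zeta\int_0^\infty\frac{dk}k\left[\overline{F}F'-q_\zeta q'_\zeta\,1_{k<\mu}\right].
\end{equation}
Introduce vectors $e(F)$ with $\langle e(F),e(F')\rangle=\delta_{qq'}e^{(F,F')}$. For each $q$ they span a copy of the boson Fock space over $\mathfrak h=L^2(dk/k)\otimes\mathbb C^2$, as one sees by subtracting $q_\zeta1_{k<\mu}$ from $F$. Define the normal exponentials by $V(F)e(F')=e^{-(F,F')}e(F+F')$. Then
\begin{equation}
V(F)V(F')=e^{-(F,F')}V(F+F'),\qquad V(F)^*=V(-F),
\label{weyl}
\end{equation}
and $W(F)=e^{-(F,F)/2}V(F)$ is unitary. For a neutral profile $A$, the linear field and its normal product are
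\[
\Phi[A]=i\partial_\lambda V(\lambda A)|_{\lambda=0},\qquad
\mathcal N\{\Phi[A]V(F)\}=i\partial_\lambda V(F+\lambda A)|_{\lambda=0}.
\]

The boson--fermion correspondence \cite{bos} identifies the direct sum of these sectors with $\mathcal H$, in such a way that $\Omega=e(0)$ and
\begin{equation}
\chi_\xi(x)=c\,K_\xi V(F^0_{\xi,x}),\qquad
{:}\chi_\xi^\dagger\chi_\xi{:}=\frac1{2\pi}\Phi[\partial_0F^0_{\xi,x}].
\label{free}
\end{equation}
Here $F^0_{\xi,x}=\delta_{\xi\zeta}e^{iks_\zeta}$, $K_+=1$, $K_-=(-1)^{q_+}$, and $c^2=\mu e^{\gamma}/2\pi$ with Euler's constant $\gamma$. The equalities hold for matrix elements between the vectors $e(F)$.

The modes (\ref{mode}) do not decrease in $k$, so their exponentials need a definition. Consider families $F_x=a_\zeta(x,k)e^{iks_\zeta}$ and $A_x=b_\zeta(x,k)e^{iks_\zeta}$ with
\begin{equation}
a_\zeta=q_\zeta+O(\min(k,1)),\qquad b_\zeta=O(k).
\label{class}
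\end{equation}
We say that such families \emph{converge boundedly} if (\ref{class}) holds uniformly and the amplitudes converge in $C^\infty$ for each $k$.

\medskip\noindent{\bf Lemma.} {\it After smearing with $f\in C_0^\infty(\mathbb R^2)$, all the fields $V(F_x)$ and $\mathcal N\{\Phi[A_x]V(F_x)\}$ are operators on one dense invariant domain $\mathcal D\ni\Omega$. A product of them, applied to a vector of $\mathcal D$, is norm continuous under bounded convergence of the families and convergence of the test functions.}

\medskip\noindent{\it Proof.} We adapt the usual argument for boundary values of analytic functions \cite{hor}. For rapidly decreasing amplitudes and total charge zero, (\ref{weyl}) gives
\begin{equation}
\langle\Omega,V(F^1_{x_1})\cdots V(F^n_{x_n})\Omega\rangle=\exp\Bigl(-\sum_{j<l}(F^j_{x_j},F^l_{x_l})\Bigr).
\label{corr}
\end{equation}
For non-zero total charge the left side vanishes.

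For general amplitudes, replace $s_{j\zeta}$ by $s_{j\zeta}+ij\tau$ in the phases, with $0<\tau\le1$. The phase in the pairing $(F^j,F^l)$ acquires the factor $e^{-(l-j)\tau k}$. Call a derivative \emph{slow} if it acts on the amplitudes and not on the phases. By (\ref{class}), each pairing and each of its slow derivatives is bounded by $C(1+|\ln\tau|)$. So every slow derivative of (\ref{corr}) is bounded by $C\tau^{-N}$, with $N$ \emph{independent of the order of the derivative}. Factors $\Phi[A]$ multiply (\ref{corr}) by a polynomial in pairings whose slow derivatives are bounded by $C\tau^{-2}$. This only increases $N$.

Let $I(\tau)$ be the integral of this expression against the test functions. On the phases, $d/d\tau$ acts as $i\sum_jj\,\partial/\partial x_j^0$. Integration by parts moves it onto the test functions and the amplitudes. Hence $|I^{(\nu)}(\tau)|\le C_\nu\tau^{-N}$ for all $\nu$, and repeated integration from $\tau=1$ shows that $I'$ is bounded. So $I(0+)$ exists, and $|I(\tau)-I(0+)|\le C\tau$ uniformly under bounded convergence. For fixed $\tau$, $I(\tau)$ is continuous by dominated convergence. Therefore $I(0+)$ is continuous too.

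Now multiply all amplitudes by $e^{-\delta k}$ and apply the smeared product to $\Omega$. Scalar products of such vectors are of the form $I(0+)$, so the vectors form a Cauchy family as $\delta\to0$. Let $\mathcal D$ be the span of the limits. It contains the $e(F)$ and is therefore dense. The fields act by adding one factor on the left, which is well defined because of the adjoint relation in (\ref{weyl}). Continuity of all scalar products implies continuity in norm. $\square$

\medskip
We also need to approximate $\chi$ by multiples of unitaries. For any family put
\[
F^\epsilon_x=\int dy\,m(y)F_{(t,\,x^1+\epsilon y)} .
\]
These are profiles, and they converge boundedly to $F_x$. In the free case $F^{0,\epsilon}=nF^0$ with $n(k)=\widehat m(\epsilon k)$.

Split the field into two parts, in the manner of \cite{reh}: the map $\mathcal Ie(F)=e(nF)\otimes e(\sqrt{1-n^2}\,F)$ is an isometry. Evaluation between the vectors $e(F)$ shows that
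\[
V(nF^0_{\xi,x})=\mathcal I^*\bigl(V(F^0_{\xi,x})\otimes1\bigr)\mathcal I .
\]
Consequently $cK_\xi V(F^{0,\epsilon}_{\xi,x})$, smeared at fixed time with $f(x^1)$, has norm at most $\|f\|_{L^2}$, like $\chi_\xi$ itself. Its matrix elements between the $e(F)$ converge. It therefore converges weakly on all of $\mathcal H$ to the smeared $\chi_\xi$.

\section{Integration of the Heisenberg equations}

Let $\Lambda<\infty$. In each charge sector, $H_I(t)$ is a polynomial of degree two in boson creation and annihilation operators, with square integrable kernels that are smooth in $t$. For short times its Dyson series converges on finite-particle vectors. As usual for quadratic Hamiltonians, this defines a unitary propagator $U_\Lambda$ that preserves the domain of the number operator.

Diagonalizing the kernels in (\ref{HI}), write $H_I=\frac12\sum_n\lambda_n\Phi[A_n]^2$ with neutral $A_n$. For $F$ of any charge, (\ref{weyl}) gives on that domain
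\[
i[H_I,W(F)]=\partial_\lambda W(F+\lambda\mathcal LF)|_{\lambda=0},\qquad
\mathcal LF=2\sum_n\lambda_n\operatorname{Im}(F,A_n)A_n .
\]
Hence
\begin{equation}
U_\Lambda(t)^*W(F)U_\Lambda(t)=W(R_\Lambda(t)F),\qquad \dot R_\Lambda=R_\Lambda\mathcal L .
\label{R}
\end{equation}
The real-linear map $R_\Lambda(t)$ preserves the charge and $\operatorname{Im}(F,F')$. On $F^0_{\xi,x}$ the generator $\mathcal L$ produces the profile of $G\rho-\xi GB^{-1}j$, which is the right side of (\ref{om}). So $R_\Lambda(t)F^{0,\epsilon}_{\xi,x}=F^\epsilon_{\xi,x}$, with the modes (\ref{mode}). If $a^\epsilon$ is the amplitude of $F^\epsilon$, this gives
\[
U_\Lambda^*V(F^{0,\epsilon}_{\xi,x})U_\Lambda=
\exp\Bigl(-\frac12\int_0^\infty\frac{dk}k\Bigl[\sum_\zeta|a^\epsilon_{\xi\zeta}|^2-\widehat m(\epsilon k)^2\Bigr]\Bigr)V(F^\epsilon_{\xi,x}).
\]
For fixed $\Lambda$, (\ref{e1}) and (\ref{e2}) show that the square bracket is $O(\min(k,1/k))$, uniformly in $\epsilon$. Smear in $x$ and let $\epsilon\to0$. The left side converges weakly by section 4, and the right side converges by the Lemma. We obtain the DM of the canonical field:
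\begin{equation}
\Psi_{\Lambda,\xi}(x)=cK_\xi e^{-\Delta_\xi(x)/2}V(F_{\xi,x}),\qquad
\Delta_\xi=\int_0^\infty\frac{dk}k\Bigl[\sum_\zeta|a_{\xi\zeta}|^2-1\Bigr].
\label{dmL}
\end{equation}

By (\ref{e2}), the divergence of $\Delta_\xi$ as $\Lambda\to\infty$ is removed by
\begin{equation}
Z_\Lambda(x)=\exp\Bigl(-2\int_\mu^\infty\frac{dk}k\sinh^2\eta_k(x)\Bigr)
\asymp\Bigl(\frac\mu\Lambda\Bigr)^{2\sinh^2\eta(x)} .
\label{Z}
\end{equation}
This factor depends on the coupling only through its value at $x$. The exponent is twice the anomalous dimension $\sinh^2\eta=g^2/4\pi(\pi+g)$.

The integrand of $\Delta_\xi+\ln Z_\Lambda$ is $O(\min(1,k^{-2}))$, uniformly in $\Lambda$. So this sum converges in $C^\infty$ to
\begin{equation}
\sigma_\xi(x)=\sum_\zeta\int_0^\infty\frac{dk}k\Bigl[|a_{\xi\zeta}(x,k)|^2-\delta_{\xi\zeta}-\sinh^2\eta(x)\,1_{k>\mu}\Bigr],
\label{sig}
\end{equation}
where now $\Lambda=\infty$. By section 3, the families $F_{\xi,x}$ converge boundedly. So do their first derivatives, which are of the type $A_x$ in (\ref{class}). The Lemma, with the identity $D_\xi V(F)=-i\mathcal N\{\Phi[D_\xi F]V(F)\}$ and (\ref{om}), gives the first result.

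\medskip\noindent{\bf (A)} {\it As $\Lambda\to\infty$, the smeared fields $Z_\Lambda^{-1/2}\Psi_\Lambda$, their adjoints, the currents $J^\mu_\Lambda$, and all their products converge strongly on $\mathcal D$. The limits do not depend on $m$. With the modes of $\Lambda=\infty$, they are
\begin{equation}
\Psi_\xi(x)=cK_\xi e^{-\sigma_\xi(x)/2}V(F_{\xi,x}),\qquad
(J^0,J^1)=\frac1{2\pi}\Phi\bigl[(-\partial_1,\partial_0)(F_{+,x}-F_{-,x})\bigr].
\label{sol}
\end{equation}
As operator identities on $\mathcal D$, they satisfy (\ref{cons}) with $B=\kappa$, and
\begin{equation}
D_\xi\Psi_\xi=-ig\,\mathcal N\{J^{-\xi}\Psi_\xi\}-\tfrac12(D_\xi\sigma_\xi)\Psi_\xi .
\label{heq}
\end{equation}}

The last term in (\ref{heq}) is a finite normal-ordering correction. Indeed, (\ref{dmL}) and (\ref{weyl}) give the canonical equation with the symmetrized product, $D_\xi\Psi_{\Lambda,\xi}=-\frac i2\{GJ_\Lambda^{-\xi},\Psi_{\Lambda,\xi}\}$. So the right side of (\ref{heq}) is the strong limit of
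\[
Z_\Lambda^{-1/2}\Bigl(-\tfrac i2\{GJ_\Lambda^{-\xi},\Psi_{\Lambda,\xi}\}-\tfrac12(D_\xi\ln Z_\Lambda)\Psi_{\Lambda,\xi}\Bigr),
\]
in which the counterterm is local.

We turn to the properties of (\ref{sol}). For $\Lambda=\infty$ the system (\ref{lin}) reads $D_\xi\theta=-\xi\kappa D_\xi\varphi$. It is Lorentz invariant and propagates with speed one. In particular, $a(x,k)$ and $\sigma(x)$ depend only on the values of $g$ in the past light cone of $x$.

As a function of $(\xi',y)$, the quantity $\operatorname{Im}(F^\epsilon_{\xi,x},F_{\xi',y})$ is a smooth solution of this system. At $y^0=x^0$ it has its free value, because $R_\Lambda$ preserves the imaginary part and the modes converge. For $|x^1-y^1|>\epsilon$ that value is constant on each side, and constants solve the system. Therefore
\begin{equation}
\operatorname{Im}(F^\epsilon_{\xi,x},F_{\xi',y})=\frac\pi2\,\xi\,\delta_{\xi\xi'}\operatorname{sgn}(x^1-y^1)
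\quad\text{if }|x^1-y^1|>|x^0-y^0|+\epsilon .
\label{loc}
\end{equation}
By (\ref{weyl}), the mollified exponentials at sufficiently spacelike points anticommute for $\xi=\xi'$ and commute otherwise. In the second case $K_\xi$ supplies the missing sign. Differentiating (\ref{loc}) shows that the currents commute with all the fields at such points. The Lemma allows us to let $\epsilon\to0$.

Translations multiply the profiles by phases. A boost acts by $F^\lambda(\zeta,k)=F(\zeta,e^{\zeta\lambda}k)$, and
\[
(F^\lambda,F'^\lambda)=(F,F')-\lambda\sum_\zeta\zeta q_\zeta q'_\zeta .
\]
It is therefore implemented by the unitary $e(F)\mapsto N_qe(F^\lambda)$, where $N_q=\exp(\frac\lambda2\sum_\zeta\zeta q_\zeta^2)$, and this unitary maps $V(F)$ to $N_qV(F^\lambda)$. For $\Psi_\xi$ the factor $N_q=e^{\xi\lambda/2}$ is that of spin $1/2$. In (\ref{sig}), the rescaling of $k$ changes the two terms by $\pm\lambda\sinh^2\eta$, so $\sigma_\xi$ is a scalar. We have proved:

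\medskip\noindent{\bf (B)} {\it At spacelike separation the fields $\Psi,\Psi^\dagger$ anticommute, and the currents commute with them and with each other. The field $\Psi(x)$ depends only on $g$ in the past cone of $x$, and it equals $\chi(x)$ outside the causal future of $\operatorname{supp}g$. It transforms as a spinor under simultaneous proper orthochronous Poincar\'e transformations of $x$ and $g$.}

\medskip
By causality, (\ref{sol}) also solves (\ref{heq}) for every smooth $g>-\pi$ that vanishes for $t<-T$. Taking $g$ constant for $t>0$ gives an operator solution with constant coupling in that half-plane, acting on the Fock space of $\chi$.

\section{Scattering operator and adiabatic limit}

Take real $h_\zeta\in C_0^\infty(\mathbb R)$ with integer integrals, and put $F_h(\zeta,k)=\widehat h_\zeta(k)$. The vectors $W(F_h)\Omega$ are total in $\mathcal H$. For $R_\Lambda=R_\Lambda(T)$ we have
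\begin{equation}
R_\Lambda F_h(\zeta,k)=F_h(\zeta,k)+\sum_\xi\int ds\,h_\xi(s)\,r_{\xi\zeta}(s,k).
\label{Rh}
\end{equation}
By section 3 the last term is bounded by $C_nk(1+k)^{-n}$ and converges as $\Lambda\to\infty$. Hence $W(R_\Lambda F_h)\to W(R_\infty F_h)$ strongly.

On $\mathfrak h$, split $R_\Lambda=P_\Lambda+Q_\Lambda$ into its linear and antilinear parts. By (\ref{Rh}), $Q_\Lambda$ has the kernel $p\,\widehat r_{\xi\zeta}(p,k)/2\pi$ with respect to $dp/p$. By (\ref{e3}) and dominated convergence, $Q_\Lambda$ converges in Hilbert--Schmidt norm. The symplectic identity $P_\Lambda^*P_\Lambda=1+Q_\Lambda^*Q_\Lambda$ bounds $P_\Lambda$, which therefore converges strongly.

By the theory of Bogoliubov transformations \cite{sha}, $S_\Lambda^*\Omega$ is the normalized Gaussian vector determined by the symmetric antilinear operator
\[
Y_\Lambda=Q_\Lambda P_\Lambda^{-1}=P_\Lambda(1+Q_\Lambda^*Q_\Lambda)^{-1}Q_\Lambda^*,\qquad
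\|Y_\Lambda\|^2=\frac{\|Q_\Lambda\|^2}{1+\|Q_\Lambda\|^2}.
\]
If its vacuum component is taken positive, this vector is continuous in $Y$ in the Hilbert--Schmidt norm, as long as $\|Y\|<1$. The second expression for $Y_\Lambda$ converges in that norm.

Multiply $S_\Lambda$ by a phase so that $\langle\Omega,S_\Lambda\Omega\rangle>0$. Then
\[
S_\Lambda^*W(F_h)\Omega=W(R_\Lambda F_h)S_\Lambda^*\Omega
\]
converges, and so $S_\Lambda^*$ converges strongly. The same argument with time reversed applies to $S_\Lambda$. The limit $S(g)$ is thus unitary.

The operators $W(F_h)$ act irreducibly. So $S(g)$ is fixed by $R_\infty$ and the phase convention, and this implies its covariance. For $t>T$ we have $\Psi_\Lambda=S_\Lambda^*\chi S_\Lambda$ and $Z_\Lambda=1$, whence $\Psi=S^*\chi S$. The free equation extends this equality along null rays to the complement of the causal past of $\operatorname{supp}g$.

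Finally, suppose that $\operatorname{supp}g_1$ does not meet the causal past of $\operatorname{supp}g_3$. Choose a Cauchy surface with $g_3$ before it and $g_1$ after it. The scattering map of (\ref{lin}) factors through this surface as $\mathcal T=\mathcal T_{\rm out}\mathcal T_{\rm in}$. The factor $\mathcal T_{\rm in}$ does not depend on $g_1$, and $\mathcal T_{\rm out}$ does not depend on $g_3$. Therefore
\[
\mathcal T(g_1+g_2+g_3)=\mathcal T(g_1+g_2)\,\mathcal T(g_2)^{-1}\,\mathcal T(g_2+g_3).
\]
Irreducibility transfers this relation to $S$, up to a phase.

\medskip\noindent{\bf (C)} {\it After the choice of phase above, $S_\Lambda$ converges strongly to a unitary, Poincar\'e covariant operator $S(g)$. Outside the causal past of $\operatorname{supp}g$ one has $\Psi=S(g)^*\chi S(g)$. If $\operatorname{supp}g_1$ does not meet the causal past of $\operatorname{supp}g_3$, and the four couplings below exceed $-\pi$, then for some real $\vartheta$}
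\begin{equation}
S(g_1+g_2+g_3)=e^{i\vartheta}S(g_1+g_2)\,S(g_2)^{-1}S(g_2+g_3).
\label{bog}
\end{equation}

Suppose next that $S(g_1)\Omega=S(g_2)\Omega$, with $T$ and $X$ common to both couplings. By (\ref{Rh}), both operators commute with $W(F_h)$ whenever $h$ is supported in $|s|>T+X$. The vectors $W(F_h)\Omega$ with such neutral $h$ are total in the neutral sector, by the Reeh--Schlieder property of the free current. So $S(g_1)=S(g_2)$ on that sector. By (\ref{Rh}), the two functions $r$ have the same $s$-derivative, and they coincide because their supports are compact. The classical scattering maps are therefore equal.

The variables $p_\xi=e^{-\eta}\theta+\xi e^{\eta}\varphi$ obey
\[
D_\xi p_\xi=-(D_\xi\eta)\,p_{-\xi}.
\]
The inverse problem for systems of this type was solved by Nizhnik \cite{niz}. Here is a short proof of the uniqueness we need.

Let $E$ map the data at time $t$ of a solution for $g_1$ to those of the solution for $g_2$ with the same incoming data. It is bounded on $L^2$. The two solutions also have the same outgoing data, so they agree for $|x^1|\ge X$. Suppose the first vanishes at time $t$ for $x^1>b$, where $b<X$. Then both vanish on the segment $x^1=X$, $|x^0-t|<X-b$. The system is hyperbolic also with $x^1$ as the evolution variable, so the second solution vanishes at time $t$ for $x^1>b$ as well. The same holds for left half-lines.

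Hence $E$ commutes with the projections on half-lines, and is multiplication by a matrix function. Apply it to the modes, which is allowed by the finite speed of propagation. By (\ref{e2}), for both couplings the amplitude of $p_\xi$ tends to $\delta_{\xi\zeta}$ as $k\to\infty$. So $E=1$. The mode with $k=0$ has $p_++p_-=e^{-\eta}$, and so $\eta_1=\eta_2$.

\medskip\noindent{\bf (D)} {\it If $S(g_1)\Omega=S(g_2)\Omega$, then $g_1=g_2$. In particular $|\langle\Omega,S(g)\Omega\rangle|<1$ for every $g\ne0$.}

\medskip
For the adiabatic limit, let $g$ equal a constant $g_0$ near the origin, and replace it by $g(x/L)$. The amplitudes become $a(x/L,kL)$. Consider the vacuum expectation of $n$ fields $\Psi_{\xi_j}(x_j)$ or $\Psi^\dagger_{\xi_j}(x_j)$, with $\nu_j=+1$ or $-1$ respectively. It vanishes unless the $\nu_j$ of each chirality sum to zero. In that case put $F_j=\nu_jF_{\xi_j,x_j}$. Up to the sign produced by the $K_\xi$, the expectation is
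\[
c^n\exp\Bigl(-\sum_{j<l}(F_j,F_l)-\frac12\sum_j\sigma_{\xi_j}(x_j)\Bigr).
\]
Split the $k$-integrals at $\mu$.

For $k>\mu$, (\ref{e2}) shows that the amplitudes of $F_j$ converge boundedly to the constants
\begin{equation}
\alpha_{j\zeta}=\nu_j\bigl(\delta_{\xi_j\zeta}\cosh\eta_0+\delta_{\xi_j,-\zeta}\sinh\eta_0\bigr),\qquad e^{2\eta_0}=1+g_0/\pi ,
\end{equation}
and that the contribution to $\sigma$ is $O(1/L)$. The Lemma applies to this part.

By neutrality, the part of the exponent with $k<\mu$ equals
\[
-\sum_\zeta\int_0^\mu\frac{dk}k\Bigl[\frac12\Bigl|\sum_jF_j\Bigr|^2+i\sum_{j<l}\operatorname{Im}(\overline F_jF_l)\Bigr].
\]
By (\ref{e1}), $F_j=\nu_ja_{\xi_j\zeta}(0,kL)+O(k)$, uniformly in $L$. The leading terms cancel in $\sum_jF_j$. In the second sum they contribute multiples of
\[
\sum_\zeta\int_0^{\mu L}\frac{dk}k\operatorname{Im}\bigl(\overline{a_{+\zeta}}\,a_{-\zeta}\bigr)(0,k).
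\]
This tends to zero. Indeed, $\operatorname{Im}(F^\epsilon_{+,0},F_{-,0})$ has its free value $0$. By (\ref{e1}) and (\ref{e2}) its integrand is $O(\min(1,k^{-2}))$, uniformly for small $\epsilon$, and letting $\epsilon\to0$ shows that the integral over $(0,\infty)$ vanishes.

The remaining terms converge in $C^\infty$ by dominated convergence. Their limit is the same expression with $F_j=\alpha_{j\zeta}e^{iks_{j\zeta}}$. We combine the two parts using $\sum_j\alpha_{j\zeta}=0$ and
\[
\int_0^\infty\frac{dk}k\bigl(e^{-kz}-1_{k<\mu}\bigr)=-\ln(\mu e^\gamma z).
\]

\medskip\noindent{\bf (E)} {\it As $L\to\infty$, the neutral $n$-point functions for the coupling $g(x/L)$ converge as distributions to
\begin{equation}
\pm\,c^n\prod_{j<l}\prod_\zeta\bigl[i\mu e^\gamma(s_{j\zeta}-s_{l\zeta}-i0)\bigr]^{\alpha_{j\zeta}\alpha_{l\zeta}},
\label{wight}
\end{equation}
where the sign is that produced by the $K_\xi$.}

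\medskip
These are Klaiber's Wightman functions for spin $1/2$ \cite{kla,crw}. They do not depend on how the coupling is switched off. Their parameters are $\overline\alpha=2\sqrt\pi\cosh\eta_0$ and $\overline\beta=2\sqrt\pi\sinh\eta_0$, as found in \cite{ks}.

\section{Conclusion}

The exact solubility of the massless Thirring model does not require a free current. It requires only that the currents obey the closed linear system (\ref{cons}), and this holds for every coupling function. For $g$ of compact support, the DM (\ref{sol}) and the bosonization rule for the Heisenberg current are strong operator relations in a single representation, that of the free Dirac field. They are limits of the canonical theory, and the only renormalization of the fields is the local factor (\ref{Z}). The Schwinger term $1/(\pi+g)$ and the anomalous dimension keep their usual form, with $g$ evaluated at the given point. The constant-coupling theory is recovered in the adiabatic limit (\ref{wight}).

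Two questions are left open. We have not shown that the phase in (\ref{bog}) can be removed, although it drops out of all fields and transition probabilities. We have also not treated a mass term, for which the system (\ref{lin}) is no longer linear.

\end{document}
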